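\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem,tikz-cd,hyperref}

\makeatletter
\def\paragraph{\@startsection{paragraph}{4}\z@\z@{-\fontdimen2\font}{\normalfont\bfseries}}
\makeatother

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\At}{At}
\DeclareMathOperator{\at}{at}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\can}{can}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\dR}{dR}
\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\dlog}{dlog}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
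\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[The Atiyah class and the intrinsic normal cone]{The Atiyah class and the intrinsic normal cone in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Atiyah class embeds the intrinsic normal cone of a moduli stack of complexes on a smooth proper variety $X$ into the stack of classes $o\in\Ext^2(E,E)$. In odd characteristic $p$ we show that the embedding factors through a subcone, defined by requiring $\tr(o^r)$ to lie in explicit subspaces of $H^{2r}(X,\OO_X)$. These subspaces are optimal if $X$ is projective and $p\geq\dim X$. For Calabi--Yau fourfolds in any odd characteristic we obtain a necessary and sufficient condition for the cone to be isotropic. In contrast with characteristic zero, isotropy fails for every Calabi--Yau fourfold of finite height.
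\end{abstract}
\maketitle

Let $X$ be a smooth proper variety over a field. Kuhn \cite{Kuhn} constructs the Atiyah class on algebraic stacks and proves that it defines an obstruction theory on the moduli stack $\MM$ of sheaves, or of universally gluable perfect complexes, on $X$. Geometrically, this embeds the intrinsic normal cone of $\MM$ into a stack whose points are the classes $o\in\Ext^2(E,E)$.

Applications often need to know more about the image. Over $\mathbb{C}$, the cone satisfies the linear equation $\tr(o)=0$. On a complex Calabi--Yau fourfold it also satisfies the quadratic equation $\tr(o^2)=0$, that is, it is isotropic for the Serre pairing. Kuhn's theorem holds in every characteristic, but it gives no such equations.

Our main result, Theorem \ref{th:main}, adds them to his theorem in odd characteristic $p$. For $r<p$ we define subspaces $T^r(X)\subset S^r(X)\subset H^{2r}(X,\OO_X)$ from the de Rham--Witt complex. The function $\tr(o^r)$ takes values in $S^r(X)$ on the cone, and in $T^r(X)$ on its reduction. If $X$ is projective of dimension at most $p+r-1$, neither subspace can be made smaller. We assume nothing about liftability, torsion, or degeneration of spectral sequences.

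As a second result, we decide exactly when the cone of a Calabi--Yau fourfold is isotropic (Theorem \ref{th:cy}). The characteristic zero statement turns out to fail even for smooth hypersurfaces and arbitrarily large $p$. For the Fermat sextic and $p\geq5$, it holds if and only if $p\equiv5\pmod 6$.

\paragraph{Relation to existing work.}
The obstruction theory is due to Illusie \cite{Ill}, Huybrechts--Thomas \cite{HT} and, on stacks, Kuhn \cite{Kuhn}; see \cite{STV} for the derived approach. The linear equation goes back to Mukai \cite{Muk} and Artamkin \cite{Art}. For $r=1$ our theorem amounts to their result together with Mumford's description of obstructions for line bundles by Bockstein operators \cite[Lecture 27]{Mum}. Isotropy over $\mathbb{C}$ was deduced by Oh--Thomas \cite[\S4]{OT} from the Darboux theorem \cite{BBJ}. In characteristic $p>2$, Fu \cite{Fu} constructs shifted symplectic forms from the second Chern character and proves a Darboux theorem for the shift $-1$.

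Using Chern characters and relative $K$-theory to control obstructions follows Pridham \cite{Pri}, and the link between isotropy and the $(0,4)$-part of $\operatorname{ch}_2$ appears in \cite{BKP}. Proposition \ref{prop:trunc} is a variant of computations of Hesselholt--Madsen \cite{HM}, Mathew \cite{Mat} and Sulyma \cite{Sul}. The rings of \S\ref{subsec:rings} are modeled on Koblitz's example of an ideal without divided powers \cite[\S3]{BO}.

\paragraph{Notations and Conventions.}
Throughout, $k$ is an algebraically closed field of characteristic $p>2$, $W=W(k)$, $X$ is a connected smooth proper $k$-scheme, and $r$ is an integer with $1\leq r<p$. For a $k$-algebra $B$ we write $X_B=X\times_k\Spec B$. A \emph{test ring} is a finite-dimensional local $k$-algebra. Complexes are indexed cohomologically and regarded as objects of derived $\infty$-categories. Their tensor products, fiber products and pushouts are derived. Cohomology of schemes is Zariski cohomology.

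\section{Statements of results}

\subsection{The obstruction theory and its cone}\label{subsec:cone}
Let $A$ be a $k$-algebra, $B=A/I$ a quotient and $E$ a perfect complex on $X_B$. The Atiyah class and the map $L_{B/k}\to L_{B/A}\to I/I^2[1]$ define the obstruction class
\[o(E):E\xrightarrow{\at_E}L_{X_B/X}\otimes E[1]\to I/I^2\otimes_B E[2].\]
Taking its $r$-th Yoneda power, multiplying the coefficients and taking the trace gives
\begin{equation}\label{eq:trace}
\tr(o(E)^r)\in H^{2r}(X,\OO_X)\otimes_k I^r/I^{r+1}.
\end{equation}
This is natural in the pair $(A,I)$.

Let $\MM$ be an open substack of the moduli stack of coherent sheaves, or of universally gluable perfect complexes, on $X$, with universal object $\mathcal{E}$. Kuhn's theorem \cite[\S1.4]{Kuhn} says that
\[\At_{\mathcal{E}}:R\pi_{\MM*}(\mathcal{E}\otimes\mathcal{E}^\vee)^\vee[-1]\to L_{\MM}\]
is an obstruction theory. It therefore embeds the intrinsic normal cone $\mathfrak{C}_\MM$ into the associated abelian cone stack $\mathfrak{E}$ \cite{BF}, \cite{AP}. The isomorphism classes of sections of $\mathfrak{E}$ over an affine scheme $U\to\MM$ are the elements $o\in\Ext^2(\mathcal{E}_U,\mathcal{E}_U)$, so $\tr(o^r)$ is a function on $\mathfrak{E}$ with values in $H^{2r}(X,\OO_X)$.

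We only use $\mathfrak{C}_\MM$ through its standard atlas. A \emph{chart} is a smooth morphism $\Spec A/I\to\MM$ with $A$ a smooth $k$-algebra. The normal cones $\Spec\bigoplus_jI^j/I^{j+1}$ of the charts form a smooth cover of $\mathfrak{C}_\MM$, and on them the function $\tr(o^r)$ is given by \eqref{eq:trace}.

\subsection{Equations for the cone}
Let $C=W\Omega_X^\bullet$ be the de Rham--Witt complex \cite{IllW}. For $n\geq1$ put
\[\KK^r_n=\fib\left(\tau^{\leq r-2}(C/p^n)\to\tau^{\leq r-1}(C/p^{n-1})\right),\]
where the map is induced by reduction. There are natural maps
\begin{equation}\label{eq:K}
\left(\tau^{\leq r-1}(C/p^{n-1})\right)[-1]\to\KK_n^r\to\fib(C/p^n\to C/p^{n-1})\simeq C/p\to\OO_X.
\end{equation}

\begin{definition}
Let $S^r(X)\subset H^{2r}(X,\OO_X)$ be the sum over $n$ of the images of $H^{2r}(X,\KK^r_n)$. Let $T^r(X)\subset S^r(X)$ be the sum over $n$ of the images of $H^{2r-1}(X,\tau^{\leq r-1}(C/p^{n-1}))$.
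\end{definition}

The composite \eqref{eq:K} factors through the Bockstein map $(C/p^{n-1})[-1]\to C$. Hence $T^r(X)=0$ if $H^{2r}_{\mathrm{crys}}(X/W)$ is torsion-free.

\begin{theorem}\label{th:main}
Let $\MM$ be as above.
\begin{enumerate}[label=(\roman*)]
\item The obstruction theory $\At_{\mathcal{E}}$ embeds $\mathfrak{C}_\MM$ into the closed subcone of $\mathfrak{E}$ defined by the equations
\[\tr(o^r)\in S^r(X),\qquad 1\leq r<p.\]
\item On the reduction of $\mathfrak{C}_\MM$ we have $\tr(o^r)\in T^r(X)$ for $1\leq r<p$.
\item Suppose that $X$ is projective, that $\dim X\leq p+r-1$, and that $\MM$ contains all vector bundles. Then $S^r(X)$ and $T^r(X)$ are the smallest subspaces of $H^{2r}(X,\OO_X)$ for which (i) and (ii) respectively hold.
\end{enumerate}
\end{theorem}

Since $\tr(o^r)=0$ for $2r>\dim X$, the theorem settles all powers when $X$ is projective and $p\geq\dim X$. We make no claim for $r\geq p$, or about optimality outside the range in (iii). The proof is completed in \S\ref{subsec:proof}.

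\subsection{Calabi--Yau fourfolds}
Let $X$ be projective of dimension four with trivial canonical bundle, and let $\MM$ contain all vector bundles. Then $\tr(o^2)\in H^4(X,\OO_X)\simeq k$ is the quadratic form of Serre duality. A substack of $\mathfrak{E}$ is \emph{isotropic} if this function restricts to zero on it.

\begin{theorem}\label{th:cy}
In every odd characteristic the following hold.
\begin{enumerate}[label=(\roman*)]
\item The reduction of $\mathfrak{C}_\MM$ is isotropic if and only if $T^2(X)=0$.
\item The cone $\mathfrak{C}_\MM$ is isotropic if and only if $T^2(X)=0$ and the Frobenius $F$ is zero on $H^4(X,W\OO_X)$.
\end{enumerate}
\end{theorem}

This is proven in \S\ref{subsec:four}. If $H^3(X,\OO_X)=0$, then $H^4(X,W\OO_X)$ is the Cartier module of the one-dimensional Artin--Mazur formal group \cite{AM}, and $F=0$ means that this group has infinite height. The normal cone to the zero locus of an isotropic section of an orthogonal bundle is isotropic. So for finite height, $\MM$ cannot be covered by such zero loci compatibly with $\At_{\mathcal{E}}$ and the Serre pairing, as it is over $\mathbb{C}$.

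\begin{example}
Let $X\subset\mathbb{P}^5$ be the Fermat sextic, with $p\geq5$. Its crystalline cohomology is torsion-free, so $T^2(X)=0$. If $p\equiv1\pmod6$, the coefficient of $(x_0\cdots x_5)^{p-1}$ in $(\sum x_i^6)^{p-1}$ is nonzero, so $F\neq0$ already on $H^4(X,\OO_X)$. Then $\tr(o^2)$ is a nonzero, locally nilpotent function on $\mathfrak{C}_\MM$. If $p\equiv5\pmod6$, then $X$ is supersingular \cite{SK}. Its height is infinite, and $\mathfrak{C}_\MM$ is isotropic.
\end{example}

\begin{example}
The space $T^2(X)$ can be nonzero. Let $p=3$ and $Y=(Y_1\times Y_2)/(\Z/3)$, where $\Z/3$ acts on an ordinary elliptic curve $Y_1$ by a translation of order three and on a supersingular elliptic curve $Y_2$ by a group automorphism of order three. Since $\Z/3$ has no nontrivial characters over $k$, the canonical bundle of $Y$ is trivial. From $\chi(\OO_Y)=0$ we get $h^1(\OO_Y)=2$, whereas $b_1(Y)=2$. So the Picard scheme is not reduced, and some line bundle $L$ on $Y_{k[t]/t^n}$ has a nonzero obstruction $o\in H^2(Y,\OO_Y)$ to extending over $k[t]/t^{n+1}$. On $X=Y\times Y$, the obstruction of $L\boxtimes L$ has square $2\,o\boxtimes o\neq0$.
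\end{example}

\section{Preliminaries}

\subsection{Points of the normal cone}
The first lemma is the description of the cone by curvilinear obstructions, cf.\ \cite[\S4]{BF}.

\begin{lemma}\label{lem:arcs}
Let $(A,I)$ be a chart and $c$ a $k$-point of $\Spec\bigoplus I^j/I^{j+1}$. There are $n\geq1$ and $\gamma:A\to k[[t]]$ with $\gamma(I)\subset(t^n)$, such that the value at $c$ of any $f\in I^j$ is the coefficient of $t^{nj}$ in $\gamma(f)$.
\end{lemma}
\begin{proof}
The normal cone is the Cartier divisor $s=0$ in $\Spec A[s,s^{-1}I]$. Choose an integral curve through $c$ that is not contained in this divisor, normalize it, and complete at a point over $c$. This gives a map $A[s,s^{-1}I]\to k[[t]]$. After rescaling $t$, the image of $s$ is $t^n$ plus higher order terms, for some $n\geq1$. Now write $f=s^j\cdot(s^{-j}f)$.
\end{proof}

\begin{lemma}\label{lem:test}
Let $B=A/I$ be a test ring and $E$ an object of $\MM(B)$. Then $\tr(o(E)^r)$ is the image of the class \eqref{eq:trace} of some chart $(A',I')$ under a map of pairs $(A',I')\to(A/I^{r+1},I/I^{r+1})$.
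\end{lemma}
\begin{proof}
By smoothness, $\Spec B\to\MM$ lifts to a chart, and the resulting map $A'\to B$ lifts to $A/I^{r+1}$.
\end{proof}

\subsection{Crystalline and syntomic cohomology}\label{subsec:crys}
We recall some facts from \cite[\S8]{BMS}.

\paragraph{The Nygaard filtration.}
For an algebra $R$ that is smooth over a perfect field of characteristic $p$, let $C(R)=W\Omega_R^\bullet$ and let
\[N^i(R)=\left[p^{i-1}VW(R)\to\cdots\to VW\Omega_R^{i-1}\to W\Omega^i_R\to W\Omega^{i+1}_R\to\cdots\right]\]
be its Nygaard filtration, so that $N^0=C$. The Frobenius $\varphi$ is $p^jF$ in degree $j$, and $\varphi_i=\varphi/p^i$ maps $N^i$ to $C$. We write $\can$ for the inclusions between the $N^i$, and $\pi:N^i\to N^{i+1}$ for multiplication by $p$. Thus $\varphi_i\circ\can=p\varphi_{i+1}$ on $N^{i+1}$, and $\varphi_{i+1}\circ\pi=\varphi_i$.

These functors extend to all $\Fp$-algebras by $p$-complete left Kan extension from polynomial algebras. They define complexes of sheaves on $\Fp$-schemes, which on $X$ we denote simply by $C$ and $N^i$. The filtration and the maps $\varphi_i$ are multiplicative, and $N^\bullet$ satisfies a $p$-complete K\"unneth formula over the filtered ring $p^\bullet\Z_p$. The reduction $C(R)/p$ is the derived de Rham complex $\dR_R$, and $N^\bullet$ maps multiplicatively to its Hodge filtration. The functors $N^i/N^{i+1}$ take values in $D(\Fp)$, and $C(R)/N^1(R)=R$. We denote the projection by $\theta:C(R)\to R$. For perfect $R$ we have $C(R)=W(R)$. Finally, the syntomic complexes are
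\[\Z_p(i)=\fib(\can-\varphi_i:N^i\to C).\]
A cohomology class on $X_B$, for a test ring $B$, is called \emph{relative} if it restricts to zero on $X$.

\begin{lemma}\label{lem:bounds}
On smooth algebras, $C/N^i\in D^{\leq i-1}$ and $\Cone(\varphi_i)\in D^{\geq i+1}$.
\end{lemma}
\begin{proof}
The first claim is clear. The map $\varphi_i$ is injective, it is bijective in degrees $<i$, and its images in degrees $i$ and $i+1$ are $FW\Omega^i$ and $pFW\Omega^{i+1}$. The second claim follows from $d^{-1}(pW\Omega^{i+1})=FW\Omega^i$ \cite[I.3.21]{IllW}.
\end{proof}

For $a\geq1$ and $i\geq0$ put $Q^a_i=\Cone(p^i\can:N^a\to N^{a-1})$. There are maps
\[\can:Q_i^a\to C/p^i,\qquad\varphi=(\varphi_a,\varphi_{a-1}):Q^a_i\to C/p^{i+1}.\]
In all iterated fiber products below, a factor maps to the base on its left by $\can$ and to the base on its right by the divided Frobenius.

\begin{lemma}\label{lem:string}
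On smooth algebras, the map $\varphi$ on the last factor induces an isomorphism
\[Q_0^a\times_{C/p}Q_1^a\times_{C/p^2}\cdots\times_{C/p^{v-1}}Q^a_{v-1}\simeq\tau^{\leq a-1}(C/p^v).\]
\end{lemma}
\begin{proof}
For $v=0$ both sides are zero. By Lemma \ref{lem:bounds}, the cone of $\can:Q_v^a\to C/p^v$ lies in $D^{\leq a-2}$, so this map is an isomorphism on $\tau^{\geq a}$. Therefore
\[\tau^{\leq a-1}(C/p^v)\times_{C/p^v}Q_v^a\simeq\tau^{\leq a-1}Q_v^a.\]
By the same lemma, the cone of $\varphi:Q^a_v\to C/p^{v+1}$ lies in $D^{\geq a}$, so $\varphi$ is an isomorphism on $\tau^{\leq a-1}$. This is the induction step.
\end{proof}

\paragraph{Evaluation on a thickening.}
Let $A\to B=A/I$ be a surjection of $\Fp$-algebras. If $A$ is a polynomial algebra and $I$ is generated by some of the variables, then $\dR_{B/A}$ with its Hodge filtration is the divided power envelope with its divided power filtration \cite[Corollary 3.40]{Bh}. Since $r<p$, its quotient by the $(r+1)$-st step is $A/I^{r+1}$. Resolving an arbitrary pair by pairs of this kind, we obtain a natural multiplicative map
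\[w:C(B)\to\dR_B\to\dR_{B/A}\to A/I^{r+1}.\]
The last arrow takes the Hodge filtration to the $I$-adic one. On the first graded piece it is, up to sign, the truncation $L_{B/A}[-1]\to I/I^2$. For $I=0$ we have $w=\theta$. If $A$ is a $k$-algebra, we apply this to $\OO_X\otimes_kA$ and compose with $\can:\Z_p(r)\to C$ to get
\[w:H^{2r}(X_B,\Z_p(r))\to H^{2r}(X,\OO_X)\otimes_kA/I^{r+1}.\]

\paragraph{Weights.}
A descending multiplicative filtration $\Fil^m$, $m\geq0$, on a ring induces filtrations on $C$, $N^i$ and $\dR$; see \cite[\S10]{AKN}. They are computed by simplicial resolutions that resolve each $\Fil^m$, with terms polynomial algebras whose variables are assigned weights. On such a term they are the filtrations by total weight. The maps $\can$ and $w$ are filtered, and $\varphi_i$ takes $\Fil^m$ to $\Fil^{pm}$.

\section{Comparison of obstruction classes and syntomic classes}

\subsection{Traces as Chern classes}
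Syntomic cohomology and derived Hodge cohomology satisfy the projective bundle formula, and have Chern classes satisfying the Whitney formula \cite[\S\S9.1--9.2]{BL}. Let
\[\nu_r(E)\in H^{2r}(Y,\Z_p(r))\]
be the sum of the $r$-th powers of the Chern roots of a vector bundle $E$ on an $\Fp$-scheme $Y$. It is additive in exact sequences. The scheme $X_B$ has an ample family of line bundles, so every perfect complex on it is represented by a bounded complex of vector bundles, and $\nu_r$ is defined on $K_0(X_B)$.

\begin{proposition}\label{prop:chern}
For $B=A/I$ and $E$ perfect on $X_B$, we have $w(\nu_r(E))=\pm\tr(o(E)^r)$, with a sign depending only on $r$.
\end{proposition}
\begin{proof}
Put $Y=X_B$. Composing $\Z_p(r)\to N^r$ with the map to the $r$-th step of the Hodge filtration and then to its graded piece gives a multiplicative map $\Z_p(r)\to\Lambda^rL_Y[-r]$. We claim that it takes $\nu_r(E)$ to $\pm\tr(\at_E^r)\in H^r(Y,\Lambda^rL_Y)$, where the Atiyah class is taken over $k$.

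For a line bundle, the image of $c_1$ and the Atiyah class are both given by $\dlog$, up to sign. The Atiyah class of a filtered complex is a filtered map, and traces of filtered maps are additive \cite[V.3.7.7]{Ill}. So $\tr(\at^r)$ is additive for the stupid filtration of a complex of vector bundles, and for filtrations by subbundles. The claim follows by pulling back to flag bundles.

Since $\dR_Y\to\OO_X\otimes A/I^{r+1}$ is filtered, $w(\nu_r(E))$ is the image of $\pm\tr(\at^r_E)$ under $\Lambda^rL_Y[-r]\to\OO_X\otimes I^r/I^{r+1}$. By multiplicativity this map is the $r$-th power of $\pm(L_Y[-1]\to\OO_X\otimes I/I^2)$, and the latter turns $\at_E$ into $\pm o(E)$.
\end{proof}

\subsection{Realization by vector bundles}
We use the following results on $p$-complete topological cyclic homology of $\Fp$-algebras.
\begin{enumerate}[label=(\arabic*)]
\item There is a natural complete filtration $\Fil^i_{\mathrm{mot}}\TC$, $i\geq0$, with graded pieces $\Z_p(i)[2i]$, which is left Kan extended from polynomial algebras \cite{BMS}, \cite[\S5]{AMMN}. Each $\zeta\in\Z_p^\times$ defines a natural filtered Adams operation, which acts on $\Z_p(i)$ by $\zeta^i$ \cite[\S9.4]{BMS}.
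\item For a nilpotent ideal $J\subset R$, the fiber of $\Z_p(i)(R)\to\Z_p(i)(R/J)$ lies in $D^{\leq i}$ \cite[Theorem 5.2]{AMMN}. It vanishes for $i=0$, since $\Z_p(0)$ is $p$-adic \'etale cohomology.
\item For a nilpotent ideal $J\subset R$, the cyclotomic trace $K(R,J)\to\TC(R,J)$ is an equivalence \cite{DGM}. The source needs no completion, because each $K_i(R,J)$ is killed by a power of $p$ \cite[Theorem A]{GH}.
\end{enumerate}

\begin{proposition}\label{prop:realize}
Let $X$ be projective with $\dim X\leq p+r-1$ and let $B$ be a test ring. Every relative class in $H^{2r}(X_B,\Z_p(r))$ has the form $\lambda\,(\nu_r(E)-\nu_r(E'))$, with $\lambda\in\Z_p$ and vector bundles $E,E'$ on $X_B$.
\end{proposition}
\begin{proof}
Put $\Theta=\Fil^1_{\mathrm{mot}}\TC/\Fil^{p+r-1}_{\mathrm{mot}}\TC$, and let $\psi$ be the Adams operation of a primitive $(p-1)$-st root of unity $\zeta$. Let $Y$ be a projective $k$-scheme. The homotopy groups of $\Theta(Y)$ are killed by $\prod_{i=1}^{p+r-2}(\psi-\zeta^i)$, so they split into generalized eigenspaces. Among these $i$, only $i=r$ satisfies $\zeta^i\equiv\zeta^r\pmod p$. The generalized $\zeta^r$-eigenspace of $\pi_0\Theta(Y)$ is therefore $H^{2r}(Y,\Z_p(r))$, and we obtain a natural surjection
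\[\pi_0\Theta(Y)\to H^{2r}(Y,\Z_p(r)).\]
The map $K_0(Y)\to H^0(Y,\Z_p(0))$ is the rank, and $H^{-1}(Y,\Z_p(0))=0$. So for $\xi\in K_0(Y)$, the trace of $\xi-\operatorname{rk}\xi$ lifts uniquely to $\pi_0\Fil^1_{\mathrm{mot}}\TC(Y)$. This defines a natural homomorphism $e:K_0(Y)\to H^{2r}(Y,\Z_p(r))$. The same construction applies to $Y=\mathbb{P}^m_{\Fp}$.

We claim that $e=\lambda\nu_r$ for a constant $\lambda\in\Z_p$. Since $\Z_p(i)(\Fp)=0$ for $i>0$, the group $H^{2r}(\mathbb{P}^m_{\Fp},\Z_p(r))$ is free over $\Z_p$ on $\nu_r(\OO(1))$ for $m\geq r$. Hence $e(\OO(1))=\lambda\nu_r(\OO(1))$, with $\lambda$ independent of $m$. The claim follows for globally generated line bundles. On a projective scheme, $1-[\OO(1)]$ is nilpotent in $K_0$, so the class of any line bundle is an integral combination of classes of globally generated ones. The splitting principle now gives the claim.

It remains to see that every relative class lies in the image of $e$. Since $X_B$ retracts onto $X$, all relative groups are direct summands. By (2), (3) and Zariski descent,
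\[K_0(X_B,X)=\pi_0\Fil^1_{\mathrm{mot}}\TC(X_B,X).\]
By (1) and (2), the relative part of $\Fil^{p+r-1}_{\mathrm{mot}}\TC$ is $(p+r-1)$-connective on affine open subsets. As $X$ is covered by $\dim X+1$ affine opens, it is connective on $X$. Thus $K_0(X_B,X)$ surjects onto $\pi_0\Theta(X_B,X)$.
\end{proof}

\section{Constructions of syntomic classes}

\subsection{Truncated polynomial rings}
For $v\geq0$ define a functor on $\Fp$-algebras by
\[\Gamma_v=\left(Q^r_0\times_{C/p}\cdots\times_{C/p^{v-1}}Q^r_{v-1}\right)[-1],\]
and let $\beta:\Gamma_v\to(C/p^v)[-1]\to C$ be $\varphi$ followed by the Bockstein map. The functor $\Gamma_v$ is killed by a power of $p$, so it commutes with filtered colimits. On smooth algebras it equals $(\tau^{\leq r-1}(C/p^v))[-1]$ by Lemma \ref{lem:string}. In particular
\begin{equation}\label{eq:T}
T^r(X)=\sum_v\theta\beta\left(H^{2r}(X,\Gamma_v)\right).
\end{equation}

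\begin{proposition}\label{prop:trunc}
Let $n=p^vn'$ with $p\nmid n'$. For any $\Fp$-algebra $R$, the complex $\Gamma_v(R)$ is naturally a direct summand of $\Z_p(r)(R[t]/t^n)$, and it maps to zero in $\Z_p(r)(R)$. The coefficient of $t^{rn}$ in
\[w\circ\can:\Z_p(r)(R[t]/t^n)\to R[t]/t^{(r+1)n}\]
is $\pm\theta\beta$ on this summand and zero on its complement.
\end{proposition}
\begin{proof}
By \cite[\S\S2.1, 3]{Sul}, the complex $C(\Fp[t]/t^n)$ is the $p$-completed sum of $\Z_p$ and the complexes of weight $m\geq1$
\[\Z_p\cdot\frac{t^m}{\lfloor m/n\rfloor!}\xrightarrow{\ d\ }\Z_p\cdot\frac{t^m\dlog t}{(\lceil m/n\rceil-1)!}.\]
Its Nygaard filtration is termwise free over $p^\bullet\Z_p$, with the two generators in filtration degrees $\lfloor m/n\rfloor$ and $\lceil m/n\rceil$. The Frobenius is induced by $t\mapsto t^p$. By the K\"unneth formula, $C$ and $N^r$ of $R[t]/t^n$ decompose in the same way. The map $\can$ preserves weights and $\varphi_r$ multiplies them by $p$. Since $p\nmid rn'$, the weights $m_i=rn'p^i$ for $i\geq0$ define a direct summand of $\Z_p(r)(R[t]/t^n)$. It contains the weight $m_v=rn$, and $w$ preserves weights.

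For $i>v$ both generators have filtration degree greater than $r$. In these weights $\can$ is an isomorphism and $\varphi_r=p\varphi_{r+1}$. By $p$-completeness they contribute an acyclic subcomplex, which we divide out.

For $i\leq v$ the factorials are units, and we use the generators $t^{m_i}$ and $m_0t^{m_i}\dlog t$. The differential becomes $p^i$, so the weight $m_i$ part of $C$ is $(C(R)/p^i)[-1]$. If $i<v$, then $0<m_i<n$. The weight $m_i$ part of $N^r$ is then $Q^r_i(R)[-1]$, and $\can$ and $\varphi_r$ are the maps of \S\ref{subsec:crys}. If $i=v$, both generators have filtration degree $r$, and $\can$ is an isomorphism. This identifies the summand with $\Gamma_v(R)$, and its map to the weight $rn$ part of $C$ with $\varphi:\Gamma_v(R)\to(C(R)/p^v)[-1]$. Finally, in this weight $w$ discards the term with $\dlog t$ and applies $\theta$ to the coefficient of $t^{rn}$.
\end{proof}

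Applied to $R=\OO_X$, the proposition accounts for $T^r(X)$. To reach $S^r(X)$, we apply it to the tensor product of $\OO_X$ with suitable non-reduced rings.

\subsection{Rings defined by sums of Teichm\"uller vectors}\label{subsec:rings}
Fix $n\geq1$ and put $q=p^{n+1}$. Let $P=k[y_1,z_1,\dots,y_m,z_m]$, and define $a_l\in P$ and an ideal $J\subset P$ by
\[(a_0,a_1,\dots)=\sum_{j=1}^m[y_jz_j]\in W(P),\qquad J=(y_1^q,z_1^q,\dots,y_m^q,z_m^q,a_0,\dots,a_n).\]

\begin{lemma}\label{lem:nonzero}
For large $m$, the element $\sigma=a_{n+1}^{p^n}$ does not lie in $J$.
\end{lemma}
\begin{proof}
Let $G=\Spec k[a_0,\dots,a_{n+1}]/(a_0^q,\dots,a_{n+1}^q)$ be the $(n+1)$-st Frobenius kernel of the group of Witt vectors of length $n+2$. Let $Z_m\subset G$ be the scheme-theoretic image of
\[\Spec k[u_1,\dots,u_m]/(u_1^q,\dots,u_m^q)\to G,\qquad(u_j)\mapsto\sum[u_j].\]
The $Z_m$ increase with $m$, so they stabilize at some $Z$. This subscheme is closed under addition. It is a subgroup, as $G$ is killed by a power of $p$.

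If $Z\neq G$, the unipotent group $G/Z$ has a nonzero homomorphism to $\mathbb{G}_a$. Any homomorphism $G\to\mathbb{G}_a$ kills the image $\{a_0=0\}$ of the Verschiebung, so it is a function of $a_0$. If it vanishes on $Z_1$, it is zero. Hence $Z=G$.

So for large $m$, the map $\OO(G)\to k[u_j]/(u_j^q)\to P/(y_j^q,z_j^q)$ given by $u_j\mapsto y_jz_j$ is injective. The ring $\OO(G)$ is an Artinian complete intersection, hence injective as a module over itself, and so this map splits $\OO(G)$-linearly. It remains to note that $a_{n+1}^{p^n}\notin(a_0,\dots,a_n)$ in $\OO(G)$, because $p^n<q$.
\end{proof}

Fix such an $m$. Let $P_\infty$ be the perfection of $P$ and put $R=P_\infty/JP_\infty$. Since Frobenius is faithfully flat on $P$, the ring $R$ is the increasing union of the test rings $R_e=P^{1/p^e}/JP^{1/p^e}$, and $\sigma\neq0$ in $R$.

\begin{lemma}\label{lem:classes}
There are $b\in H^0(C(R))$ and $x_0,x_1,\ldots\in H^0(N^2(R))$ such that
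\[\can(x_0)=p^{n+1}b,\qquad\can(x_{i+1})=\varphi_2(x_i)\quad\text{in }H^0(C(R)),\]
and $\theta(\varphi^n(b))=\sigma$.
\end{lemma}
\begin{proof}
The complex $C(\Fp[T^{1/p^\infty}]/(T))$ is the $p$-completed divided power envelope of $([T])$ in $W(\Fp[T^{1/p^\infty}])$, a torsion-free ring in degree zero \cite[Theorem 8.14]{BMS}. Its elements $[T]^{p^i}/p^i$, $i\geq0$, lie in $\ker\theta=N^1$, and $\varphi_1$ takes each to the next. For $f\in J$, let $\langle f\rangle_i\in H^0(N^1(R))$ be their images under $T\mapsto f$. Then $\can\langle f\rangle_0$ is the image of $[f]$ under $W(P_\infty)=C(P_\infty)\to C(R)$.

Let $b$ be the image of $(a_{n+1},a_{n+2},\dots)\in W(P_\infty)$, so that $\theta(\varphi^n(b))=\sigma$. Applying $F^{n+1}$ to the equation defining the $a_l$ gives
\[p^{n+1}b=\sum_j[y_j^q][z_j^q]-\sum_{l=0}^np^l[a_l]^{p^{n+1-l}}.\]
So we may take
\[x_i=\sum_j\langle y_j^q\rangle_i\langle z_j^q\rangle_i-\sum_{l=0}^np^l\langle a_l\rangle_i\big\langle a_l^{p^{n+1-l}-1}\big\rangle_i.\qedhere\]
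\end{proof}

\subsection{Classes with prescribed value}
Define a functor on $\Fp$-algebras by
\[\Sigma_n=0\times_CN^r\times_C\cdots\times_CN^r,\]
with $n$ factors $N^r$. It maps to $C$ by $\varphi_r$ on the last factor.

\begin{lemma}\label{lem:KtoSigma}
Let $r\geq2$, and let $R$ and $\sigma$ be as in \S\ref{subsec:rings}. There is a map $\KK^r_n\to\Sigma_n(\OO_X\otimes_kR)$ of complexes on $X$ whose composite with $\theta\varphi_r$ is the map $\KK_n^r\to\OO_X$ of \eqref{eq:K}, multiplied by $\pm\sigma$.
\end{lemma}
\begin{proof}
We first write $\KK^r_n$ as an iterated fiber product. For $1\leq i\leq n-1$ consider the left square below, and for $i=0$ the right one. The entries are subcomplexes of $C=W\Omega_X^\bullet$, and the arrows are multiplication by the indicated integers.
\[
\begin{tikzcd}
N^{r-1}\ar[r,"p^i"]\ar[d,"p^{n+1-i}"']&N^{r-2}\ar[d,"p^{n-i}"]\\
N^r\ar[r,"p^{i-1}"]&N^{r-1}
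\end{tikzcd}
\qquad\qquad
\begin{tikzcd}
N^{r-1}\ar[r,"1"]\ar[d,"p^{n+1}"']&N^{r-2}\ar[d,"p^{n+1}"]\\
N^r\ar[r,"1"]&N^r
\end{tikzcd}
\]
Let $M_i$ be the fiber of the induced map from the cone of the upper row to the cone of the lower row. So $M_0\simeq Q_0^{r-1}$, and $M_i=\fib(Q^{r-1}_i\to Q^r_{i-1})$ for $i\geq1$. For $0\leq i\leq n$, define $\overline{M}_i$ by the same integers, with all four entries replaced by $C$. Then $\overline{M}_0\simeq0$, and $\overline{M}_n$ is the fiber of the reduction $C/p^n\to C/p^{n-1}$.

The inclusions define $\can:M_i\to\overline{M}_i$. Applying $\varphi_a$ to each entry $N^a$ defines $\varphi:M_i\to\overline{M}_{i+1}$. Lemma \ref{lem:string}, applied to the upper and the lower rows, gives an isomorphism
\begin{equation}\label{eq:Kstring}
\KK^r_n\simeq0\times_{\overline{M}_0}M_0\times_{\overline{M}_1}\cdots\times_{\overline{M}_{n-1}}M_{n-1},
\end{equation}
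compatible with the maps to $\overline{M}_n$.

Let $G_i$ and $\overline{G}_i$ be the pushouts of the diagrams obtained by deleting the lower right corners. We have maps $M_i\to G_i$ and $\overline{M}_i\to\overline{G}_i$, compatible with $\can$ and $\varphi$. Indeed, $M_i$ is the fiber of the map from $G_i$ to the deleted corner, and likewise for $\overline{M}_i$.

Next we map these pushouts to the cohomology of $X_R$. Take $b$ and $x_i$ from Lemma \ref{lem:classes}, choose representatives and homotopies for the equalities there, and put $b_i=\varphi^i(b)$. We construct homotopies in $N^1(R)$
\[h_i:\ p^i\can(x_i)\simeq p^{n-i}\pi(b_i),\qquad0\leq i\leq n,\]
with $\can(h_{i+1})\simeq\varphi_1(h_i)$. The cone of $N^1(R)\to C(R)$ is the ring $R$ in degree zero. Hence a homotopy in $C(R)$ between two degree zero cocycles of $N^1(R)$ lifts to $N^1(R)$, uniquely up to contractible choice. We let $h_0$ be the lift of $\can(x_0)\simeq p^{n+1}b$. Given $h_i$ with $i<n$, the homotopy $\varphi_1(h_i)$ joins $p^{i+1}\can(x_{i+1})$ to $p^{n-i}b_{i+1}$, and we let $h_{i+1}$ be its lift.

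Multiplication by $b_i$ on $N^r$, by $x_i$ on $N^{r-2}$ and by $h_i$ on $N^{r-1}$ now defines a map $G_i\to N^r(\OO_X\otimes R)$. The images of the same data in $C(R)$ define $\overline{G}_i\to C(\OO_X\otimes R)$. These maps commute with $\can$ and with the divided Frobenius, because the latter is multiplicative and takes $(b_i,x_i,h_i)$ to the image of $(b_{i+1},x_{i+1},h_{i+1})$. Together with \eqref{eq:Kstring} they give the map $\KK_n^r\to\Sigma_n(\OO_X\otimes R)$.

Its composite with $\theta\varphi_r$ is $\KK^r_n\to\overline{M}_n\to\overline{G}_n\to\OO_X\otimes R$. Here $\overline{G}_n$ is the tensor product of $C$ with the $\Z_p$-module on generators $b_n,x_n$ with the relation $pb_n=p^nx_n$. We have $\theta(b_n)=\sigma$ and $\theta(\can x_n)=0$. So the last map is the projection $\overline{G}_n\to C/p$ that sets $x_n=0$, followed by $\theta\otimes\sigma$. In the square defining $\overline{M}_n$ the right arrow is the identity. Thus $\overline{M}_n\to\overline{G}_n\to C/p$ is, up to sign, the isomorphism in \eqref{eq:K}.
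\end{proof}

\begin{proposition}\label{prop:lower}
Let $r\geq2$ and let $s\in H^{2r}(X,\OO_X)$ lie in the image of $H^{2r}(X,\KK^r_n)$. There are a test ring $R'$, a nonzero $\sigma\in R'$ and $v\geq0$ with the following property. For $A=R'[t]$, $I=(t^{p^v})$ and $B=A/I$, there is a relative class $z\in H^{2r}(X_B,\Z_p(r))$ such that the coefficient of $t^{rp^v}$ in $w(z)$ is $s\otimes\sigma$.
\end{proposition}
\begin{proof}
We have $\Sigma_0=0$ and $\Sigma_{i+1}=\fib(\Sigma_i\to C/N^r)$, so $\Sigma_n$ is an iterated extension of copies of $(C/N^r)[-1]$. As a functor it is therefore killed by some $p^v$, and $\varphi_r:\Sigma_n\to C$ lifts to $(C/p^v)[-1]$. On polynomial algebras $\Sigma_n$ lies in $D^{\leq r}$ by Lemma \ref{lem:bounds}, so the lift factors through $\Gamma_v$. By left Kan extension, $\varphi_r:\Sigma_n\to C$ factors through $\beta:\Gamma_v\to C$ on all $\Fp$-algebras.

By Lemma \ref{lem:KtoSigma}, the element $s\otimes\sigma$ thus lies in $\theta\beta(H^{2r}(X_R,\Gamma_v))$. Since $\Gamma_v$ commutes with filtered colimits, the same holds with $R$ replaced by $R'=R_e$ for large $e$. Now apply Proposition \ref{prop:trunc} to $\OO_X\otimes R'$.
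\end{proof}

\section{Deformation theoretic properties}

\subsection{Families over arbitrary test rings}
We now show that no other values occur.

\begin{proposition}\label{prop:upper}
Let $A$ be a test ring with a proper ideal $I$ such that $I^{r+1}=0$, and put $B=A/I$. Every relative class $z\in H^{2r}(X_B,\Z_p(r))$ satisfies $w(z)\in S^r(X)\otimes_kA$.
\end{proposition}
\begin{proof}
Filter $A$ and $B$ by the powers of their maximal ideals, and choose $j\geq1$ with $\mm_A^j=0$. Choose a simplicial resolution $P_\bullet\to B$ by polynomial $k$-algebras on variables of positive weight, such that $\Fil^mP_\bullet$ resolves $\mm_B^m$ for all $m$. In this proof, tensor products of complexes are over $W$.

\emph{Step 1: the terms of the resolution.} For a term $P$ put
\[D_P=\Fil^1C(P)/\Fil^jC(P),\qquad H_P=H^1(D_P).\]
The complex $D_P$ is the part of weights $0<m<j$ of the de Rham complex of a polynomial algebra over $W$. Its cohomology is killed by a power of $p$ and lies in degrees $\geq1$. So there is a natural map $u_P:H_P[-1]\to D_P$ with cone in $D^{\geq2}$.

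Let $Z_P$ be the fiber of $\can-\varphi_r$ on the subquotients $\Fil^1/\Fil^j$ of $N^r(\OO_X\otimes_kP)$ and $C(\OO_X\otimes_kP)$. Since $\varphi_r$ strictly raises positive weights, $Z_P$ is an iterated extension of weight pieces of $(C/N^r)[-1]$. Hence $Z_P\in D^{\leq r}$ by Lemma \ref{lem:bounds}. By the K\"unneth formula, $\can$ gives a map $Z_P\to C\otimes D_P$.

Write $Z_B$, $D_B$, $H_B$ and $u_B$ for the geometric realizations. The relative class $z$ defines a class in $H^{2r}(X,Z_B)$. As $w$ is filtered, it induces a map $D_B\to A$, and $w(z)$ is the image of that class under
\begin{equation}\label{eq:wfactor}
Z_B\to C\otimes D_B\to C\otimes A\to\OO_X\otimes_kA.
\end{equation}

\emph{Step 2: $H_B$ is concentrated in degree zero.} We have $H_P[p^i]=H^0(D_P/p^i)$. The reduction map from this group to $H^0(D_P/p)\subset\Fil^1P/\Fil^jP$ has kernel $H_P[p^{i-1}]$. Its image consists of the $p^i$-th powers, as one sees on monomials. Thus $H_P$ has a natural finite filtration whose graded pieces are, as abelian groups, $\Fil^1P/\Fil^{\lceil j/p^i\rceil}P$. Their realizations are the groups $\mm_B/\mm_B^{\lceil j/p^i\rceil}$, in degree zero.

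\emph{Step 3: a factorization.} Put $\mathbb{I}=W[1/p]/W$ and $C_\infty=C\otimes\mathbb{I}$, and consider the Bockstein maps
\[C_a=(\tau^{\leq a-1}C_\infty)[-1]\to C.\]
Let $D\in D^{\geq i}(W)$ have torsion cohomology. Then $C\otimes D\simeq C_\infty[-1]\otimes D$. Since $W$ has global dimension one,
\begin{equation}\label{eq:conebound}
\Cone(C_a\otimes D\to C\otimes D)\simeq(\tau^{\geq a}C_\infty)[-1]\otimes D\in D^{\geq a+i}.
\end{equation}
For a map $u:D'\to D$ of complexes with torsion cohomology, let $\Pi(u)$ be the pushout of
\[C_r\otimes D'\leftarrow C_{r-1}\otimes D'\to C_{r-1}\otimes D.\]
It maps naturally to $C\otimes D$. The cone of this map is an extension of the cone \eqref{eq:conebound} for $r-1$ and $\Cone(u)$ by the cone \eqref{eq:conebound} for $r$ and $D'$. For $u=u_P$, both lie in $D^{\geq r+1}$. Since $Z_P\in D^{\leq r}$, the map of simplicial objects $Z_{P_\bullet}\to C\otimes D_{P_\bullet}$ lifts to $\Pi(u_{P_\bullet})$. Passing to realizations, we find that $Z_B\to C\otimes D_B$ factors through $\Pi(u_B)$.

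\emph{Step 4: conclusion.} Let $\ell:A\to k$ be a linear form. Consider the triangle
\[\mathbb{I}[-1]\xrightarrow{u_0}k\to\mathbb{I}\xrightarrow{p}\mathbb{I}.\]
The composite $H_B[-1]\to D_B\to A\xrightarrow{\ell}k\to\mathbb{I}$ is an element of $\Ext^1_W(H_B,\mathbb{I})$. This group vanishes, because $H_B$ is a module by Step 2 and $\mathbb{I}$ is injective. So $D_B\to k$ extends to a map of arrows $u_B\to u_0$. By Step 3, the composite of \eqref{eq:wfactor} with $\ell$ factors through $\Pi(u_0)\to C/p\to\OO_X$.

Now $C_a\otimes\mathbb{I}\simeq\tau^{\leq a-1}C_\infty$, and therefore
\[\Pi(u_0)\simeq\fib\left(p:\tau^{\leq r-2}C_\infty\to\tau^{\leq r-1}C_\infty\right)\simeq\varinjlim_n\KK_n^r,\]
compatibly with the maps to $C/p$. Cohomology of $X$ commutes with this colimit. Hence $(1\otimes\ell)(w(z))\in S^r(X)$ for every $\ell$.
\end{proof}

\subsection{The equations and their optimality}\label{subsec:proof}
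\begin{proof}[Proof of Theorem \ref{th:main}]
(i) In view of Kuhn's theorem, we have to show that the class \eqref{eq:trace} of a chart $(A,I)$ lies in $S^r(X)\otimes A/I^{r+1}$. By Krull's intersection theorem we may replace $A$ by $A/(I^{r+1}+\mm^j)$, for a maximal ideal $\mm\supset I$ and $j\geq1$. Let $E$ be the resulting complex on $X_B$, and let $E'$ be the pullback to $X_B$ of its restriction to $X$. Then $o(E')=0$, and $z=\nu_r(E)-\nu_r(E')$ is a relative class. By Propositions \ref{prop:chern} and \ref{prop:upper},
\[\tr(o(E)^r)=\pm w(z)\in S^r(X)\otimes A.\]

(ii) It suffices to consider $k$-points of the normal cone of a chart. By Lemma \ref{lem:arcs}, the value of $\tr(o^r)$ at such a point is the coefficient of $t^{rn}$ in $\tr(o(E)^r)$, for a perfect complex $E$ on $X_{k[t]/t^n}$ and the pair $(k[t],(t^n))$. This coefficient lies in $T^r(X)$ by Propositions \ref{prop:chern} and \ref{prop:trunc} and by \eqref{eq:T}.

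(iii) Suppose that $\tr(o^r)$ takes values in a subspace $T'$ on the reduced cone. By Lemma \ref{lem:test}, for every vector bundle $E$ on $X_{k[t]/t^n}$ the coefficient of $t^{rn}$ in $\tr(o(E)^r)$ is a value at a $k$-point of the cone, so it lies in $T'$. By Propositions \ref{prop:chern} and \ref{prop:realize}, so does the coefficient of $t^{rn}$ in $w(z)$, for every relative class $z$. Proposition \ref{prop:trunc} and \eqref{eq:T} give $T^r(X)\subset T'$.

Now suppose that $\tr(o^r)$ takes values in a subspace $S'$ on $\mathfrak{C}_\MM$. If $r=1$, then $S^1(X)=T^1(X)$ by definition, and we are done. In general, Lemma \ref{lem:test} and Propositions \ref{prop:chern} and \ref{prop:realize} show that $w(z)\in S'\otimes A/I^{r+1}$ for every test ring $B=A/I$ and every relative class $z$ on $X_B$. For $r\geq2$ we apply this to the classes of Proposition \ref{prop:lower}. Since $\sigma\neq0$, we get $S^r(X)\subset S'$.
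\end{proof}

\subsection{Comparison with Witt vector cohomology}\label{subsec:four}
For $\dim X=4$ and $r=2$, the inequality in Theorem \ref{th:main}(iii) holds for every odd $p$. So Theorem \ref{th:cy} follows from Theorem \ref{th:main} and the next lemma.

\begin{lemma}
Let $\dim X=4$ and $H=H^4(X,W\OO_X)$. If $F=0$ on $H$, then $S^2(X)=T^2(X)$. If $F\neq0$ on $H$, then $S^2(X)\neq0$.
\end{lemma}
\begin{proof}
Cohomology vanishes above degree four, so $H/V^nH=H^4(X,W_n\OO_X)$. The cohomology groups of $W_n\OO_X$ have finite length, so $H$ is the inverse limit of these quotients. The map $F^n$ identifies $W_n\OO_X$ with $\tau^{\leq0}(C/p^n)\subset W\OO_X/p^n$ \cite[I.3.21]{IllW}. The definition of $\KK^2_n$ thus gives an exact sequence
\begin{equation}\label{eq:les}
H^3(X,\tau^{\leq1}(C/p^{n-1}))\to H^4(X,\KK_n^2)\to H/V^nH.
\end{equation}

Consider the complex in degrees $0$ and $1$
\[L=[W\OO_X\oplus W\OO_X\to W\OO_X],\qquad(x,y)\mapsto Fx-V^{n-1}y.\]
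The maps $(x,y)\mapsto F^nx$ in degree zero and $F^{n-1}$ in degree one define a morphism
\[L\to\left[\tau^{\leq0}(C/p^n)\to\tau^{\leq0}(C/p^{n-1})\right]\to\KK_n^2.\]
Its composite with the projection to $[W\OO_X/p^n\to W\OO_X/p^{n-1}]$ is homotopic to $(x,y)\mapsto p^{n-1}y$, by the homotopy $F^{n-1}$. So the composite $L\to\KK_n^2\to\OO_X$ sends $(x,y)$ to $y$ modulo $V$. A pair $x,y\in H$ with $Fx=V^{n-1}y$ lifts to $H^4(X,L)$. It therefore gives a class $\kappa(x,y)\in H^4(X,\KK^2_n)$, which maps to $x$ in $H/V^nH$ and to $y$ in $H/VH=H^4(X,\OO_X)$.

If $Fx\neq0$ for some $x\in H$, we can write $Fx=V^{n-1}y$ with $n\geq1$ and $y\notin VH$. Then $\kappa(x,y)$ gives a nonzero element of $S^2(X)$. If $F=0$ on $H$, then by \eqref{eq:les} every class in $H^4(X,\KK_n^2)$ is the sum of some $\kappa(x,0)$ and a class coming from the left term. Its image in $H^4(X,\OO_X)$ lies in $T^2(X)$.
\end{proof}

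\end{document}
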